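\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\one}{\mathbf 1}

\title{Independent Sets in Multiset Profile Graphs\\ via Small Covers and Periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha_q(d)$ be the independence number of the unit-transfer graph on
multisets of size $d$ over $q$ symbols. Zabokritskiy determined $\alpha_5(d)$
and $\alpha_7(d)$ with large rational certificates and SAT refutations. We give
two proofs that need no computer. The first determines $\alpha_5(d)$ in every
degree. The second shows that a cyclic checksum fiber is optimal for every
prime $q$, including $q=7$, once $d$ is sufficiently large. Its threshold is
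very large, so the seven-variable theorem is not recovered in every degree.
\end{abstract}

\section{Introduction}

Call two multisets of size $d$ over $q$ symbols adjacent if changing a single
element turns one into the other. The spreading number $\alpha_q(d)$ is the
independence number of this graph. A cyclic checksum colors the graph with $q$
colors. Kreindel, Essayag and Zabokritskiy~\cite{KEZ} proposed that, for prime
$q$, its largest color class is eventually optimal.

\begin{conjecture}[Prime-checksum conjecture]\label{conj}
If $q$ is prime and $d\ge d_0(q)$, then
\begin{equation}\label{eq:main}
 \alpha_q(d)=\left\lceil\frac1q\binom{d+q-1}{q-1}\right\rceil .
\end{equation}
\end{conjecture}

The values for $q=3,4$ go back to Geramita, Gregory and Roberts~\cite{GGR},
and those for $d\le4$ to Chen, Ma and Zhang~\cite{CMZ}. The closest earlier
work is that of Zabokritskiy~\cite{Z}. It proves \eqref{eq:main} for $q=5$,
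$d\notin\{2,4\}$, and for $q=7$, $d\notin\{2,3,4,6\}$, and finds the
exceptional values. For $q=5$ alone, that proof uses a certificate with $933$
positive weights and $9897$ covering conditions, $28$ further certificates, and
a SAT refutation. The arXiv record of~\cite{Z} has since been retitled
\emph{Cyclic checksums are eventually optimal for multiset packings over prime
alphabets}, which announces Conjecture~\ref{conj} in general. We have not seen
that text. We claim no priority for the statement and cannot compare the
proofs.

We prove the five-variable theorem at full strength (Theorem~\ref{thm:five})
and Conjecture~\ref{conj} for every prime (Theorem~\ref{thm:prime}).
\emph{This falls short of the full result of~\cite{Z}.} Our threshold $d_0(7)$
is effective but enormous, and for $q=7$ the degrees $5\le d<d_0(7)$ still rest
on the computations in~\cite{Z}.

\begin{table}[ht]
\centering
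\caption{The scope of this paper.}
\begin{tabular}{lll}
\toprule
alphabet&proved here&not proved here\\
\midrule
$q=5$&all $d\ge1$, with both exceptions&nothing\\
$q=7$ and the other primes&$d\ge d_0(q)$&$d<d_0(q)$\\
\bottomrule
\end{tabular}
\end{table}

For five variables we keep the method of~\cite{Z}: weighted tiles of
independence density $1/5$, with weights that depend on a capped anchor. One
table of $38$ positive integers, checked by $39$ short sums, handles every
$d\ge8$. A counting argument replaces the SAT refutation.

For general primes we compare a maximum independent set with a periodic code
in the ambient lattice. Periodicity comes from the Frobenius congruence, as in
the proof by Horak and Kim~\cite[Theorem~16]{HK} of a theorem of
Szegedy~\cite{S}. The descent through scales imitates the density estimates for
minimal surfaces~\cite{G}. The boundary is handled by an exact identity, which
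puts weights on the insertion cliques used by Kova\v{c}evi\'c and
Tan~\cite{KT}. No result from these sources is assumed.

\paragraph{Organization of the paper.}
Section~\ref{sec:pre} fixes notation and Section~\ref{sec:five} settles five
variables. Section~\ref{sec:stab} shows that maximum independent sets are
everywhere close to one periodic code. Section~\ref{sec:prime} deduces the
exact formula in large degrees. These last two sections do not depend on
Section~\ref{sec:five}. Section~\ref{sec:end} lists what remains.

\section{Profile graphs, cliques, and the checksum}\label{sec:pre}

Write $e_1,\dots,e_q$ for the unit vectors and $\one$ for their sum. Put
\[
 \Lambda(d)=\Bigl\{x\in\mathbb Z^q:\sum_i x_i=d\Bigr\},\qquad
 \Delta(d)=\Lambda(d)\cap\mathbb Z_{\ge0}^q,\qquad
 N(d)=|\Delta(d)|=\binom{d+q-1}{q-1}.
\]
Two points are adjacent if their difference is $e_i-e_j$ with $i\ne j$, and
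$\alpha_q(d)$ is the independence number of $\Delta(d)$. The \emph{upward
clique} at $a\in\Lambda(d-1)$ is $\{a+e_i:i\in[q]\}$. The \emph{downward
clique} at $b\in\Lambda(d+1)$ is $\{b-e_i:i\in[q]\}$. Every edge lies in an
upward clique.

Adjacent points have different values of $\sum_i ix_i$ modulo $q$. Hence
\begin{equation}\label{eq:lower}
 \alpha_q(d)\ge\lceil N(d)/q\rceil .
\end{equation}

\section{The case $q=5$: every degree}\label{sec:five}

Let $E_k$ be the set of zero-one vectors of length five with $k$ ones. The sets
$E_1$ and $E_4$ are cliques. Independent subsets of $E_2$ are matchings in
$K_5$, and $E_3$ is isomorphic to $E_2$ by complementation. So an independent
set $I$ satisfies
\begin{equation}\label{eq:tile}
 |I\cap(a+E_k)|\le|E_k|/5\qquad(1\le k\le4).
\end{equation}
We call $a$ the anchor of the tile $a+E_k$. The \emph{type} of a vector is the
decreasing list of its nonzero entries.

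\subsection{One cover for $d\ge8$}

\begin{proposition}\label{prop:cover}
For $d\ge8$ we have $\alpha_5(d)\le\lceil N(d)/5\rceil$.
\end{proposition}

\begin{proof}
Let $\bar a$ be the type of $a$ after every entry above $2$ is replaced by $2$.
For $1\le k\le4$ and $a\in\Delta(d-k)$, give $a+E_k$ the weight $w_k(\bar a)$
below. Since $d-k\ge4$, every possible $\bar a$ is listed.
\[
\begin{array}{l|rrrr@{\qquad}l|rrrr}
\bar a&w_1&w_2&w_3&w_4&\bar a&w_1&w_2&w_3&w_4\\ \hline
2    &90&0 &0 &2 &222  &30&0&0&9\\
21   &18&27&0 &0 &2221 &16&0&3&1\\
211  &0 &2 &12&0 &22211&0 &3&2&4\\
2111 &1 &0 &0 &15&2222 &21&0&1&2\\
21111&0 &0 &0 &2 &22221&10&0&3&3\\
22   &45&0 &6 &0 &22222&2 &6&1&2\\
221  &16&7 &0 &10&1111 &0 &0&0&26\\
2211 &9 &0 &2 &6 &11111&0 &0&6&0\\
22111&0 &0 &0 &4 &&&&&
\end{array}
\]
The total weight of the tiles containing $x$ is $F(x)=F_1(x)+\dots+F_4(x)$,
where
\[
 F_k(x)=\sum_{u\in E_k,\ u\le x}w_k(\overline{x-u}).
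\]
This depends only on the type of $x$ after capping its entries at $3$. For
instance, the capped type $3211$ has
$F_1=w_1(2211)+w_1(2111)+2w_1(221)=42$. The next table gives
$F_1+F_2+F_3+F_4$ for all $35$ capped types containing a $3$, and for the four
other types of sum at least $8$.
{\small
\[
\begin{array}{ll@{\qquad}ll@{\qquad}ll}
3   &90{+}0{+}0{+}0   &3222 &69{+}0{+}6{+}15   &33211&32{+}3{+}14{+}41\\
31  &108{+}0{+}0{+}0  &3311 &50{+}28{+}12{+}0  &33221&41{+}12{+}19{+}18\\
32  &63{+}27{+}0{+}0  &3321 &71{+}7{+}2{+}10   &33222&34{+}15{+}21{+}20\\
33  &90{+}0{+}0{+}0   &3322 &74{+}0{+}10{+}6   &33311&32{+}9{+}20{+}29\\
311 &36{+}54{+}0{+}0  &3331 &78{+}0{+}3{+}9    &33321&51{+}9{+}21{+}9\\
321 &61{+}29{+}0{+}0  &3332 &79{+}0{+}10{+}1   &33322&26{+}21{+}25{+}18\\
322 &62{+}16{+}12{+}0 &3333 &84{+}0{+}4{+}2    &33331&61{+}0{+}18{+}11\\
331 &77{+}7{+}6{+}0   &31111&4{+}12{+}72{+}2   &33332&18{+}36{+}22{+}14\\
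332 &76{+}14{+}0{+}0  &32111&27{+}21{+}42{+}0  &33333&10{+}60{+}10{+}10\\
333 &90{+}0{+}0{+}0   &32211&32{+}0{+}8{+}50   &2222 &64{+}0{+}0{+}26\\
3111&1{+}87{+}0{+}2   &32221&31{+}9{+}15{+}35  &22211&32{+}0{+}6{+}52\\
3211&42{+}18{+}30{+}0 &32222&42{+}18{+}12{+}18 &22221&21{+}0{+}12{+}60\\
3221&64{+}14{+}12{+}0 &33111&27{+}21{+}12{+}30 &22222&50{+}30{+}0{+}10
\end{array}
\]}
Thus $F=90$, except that $F=108$ at the twenty points of type $(d-1,1)$ and,
when $d=9$, $F=93$ at the five points of type $22221$. Summing
\eqref{eq:tile} with these weights gives
\[
 90|I|\le\sum_{x\in I}F(x)\le\frac15\sum_{x\in\Delta(d)}F(x)
 \le\frac{90N(d)+375}{5}.
\]
Hence $|I|<N(d)/5+1$.
\end{proof}

\subsection{The remaining degrees}

\begin{proposition}\label{prop:small}
For $d=1,3,5,7$, the number $\alpha_5(d)$ is at most $1,7,26,66$,
respectively. Moreover, $\alpha_5(2)=5$ and $\alpha_5(4)=16$.
\end{proposition}

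\begin{proof}
Reducing coordinates modulo two partitions $\Delta(d)$ into sets $2u+E_k$ with
$0\le k\le5$. For $d=1,3,5$ this gives the bounds $1$, $5+2$ and
$15+5\cdot2+1$.

For $d=7$ the parts are $35$ copies of $E_1$, $15$ copies of $E_3$, and the
five points $\one+2e_i$. Suppose that $I$ contains $r$ of these five points,
among them $\one+2e_i$ and $\one+2e_j$. A point $\one+2e_i+2e_j-e_k-e_l$ of the
part $2e_i+2e_j+E_3$ is adjacent to one of them unless $\{k,l\}$ avoids
$\{i,j\}$. That part therefore holds at most one point of $I$. So
$|I|\le65+r-\binom r2\le66$.

For $d=2,4$ we repeat the short covers of~\cite{Z}. The five cliques $e_i+E_1$
cover $\Delta(2)$, and $2\Delta(1)$ is independent. To cover $\Delta(4)$, give
weight $1$ to $E_4$ and to the five cliques $3e_i+E_1$, and weight $1/2$ to the
twenty cliques $2e_i+e_j+E_1$ with $i\ne j$. The total weight is $16$, which is
the size of the independent set $2\Delta(2)\cup\{(0,1,1,1,1)\}$.
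\end{proof}

\begin{proposition}\label{prop:six}
$\alpha_5(6)\le42$.
\end{proposition}

\begin{proof}
We begin as in~\cite{Z}. The neighbors of a corner $6e_i$ form a clique, so
some maximum independent set $I$ contains all five corners and no point of type
$51$. Suppose that $|I|\ge43$. Let $n_\lambda$ count its points of type
$\lambda$, and put $r=n_{3111}$, $k=n_{222}$, $n=n_{2211}$, $s=n_{21111}$. Then
\[
 n_{42}+n_{411}+n_{33}+n_{321}+r+k+n+s\ge38 .
\]
Also $s\le1$, because the points of type $21111$ form a clique. Summing
\eqref{eq:tile} over all anchors of one type gives the following.
\[
\begin{array}{cccl}
&\text{tile}&\text{anchor type}&\text{inequality}\\ \hline
\text{(a)}&E_1&41&n_{42}+2n_{411}\le20\\
\text{(b)}&E_1&32&n_{42}+2n_{33}+n_{321}\le20\\
\text{(c)}&E_1&221&n_{321}+3k+2n\le30\\
\text{(d)}&E_1&2111&r+2n+4s\le20\\
\text{(e)}&E_2&31&n_{42}+2n_{411}+n_{321}+3r\le40\\
\text{(f)}&E_4&2&r+s\le5
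\end{array}
\]
Comparing the sum of (a), (b), (c) with the size inequality gives
$r+s\ge3+k/2$. Hence $k\le4$ by (f). The sum of (b) and (e) likewise gives
$k+n+s\ge8+r/2$. Therefore
\begin{equation}\label{eq:kn}
 k+n\ge\frac{19-3s}{2}+\frac k4 .
\end{equation}

Now apply $x\mapsto2\cdot\one-x$, which preserves adjacency. Points of types
$222$, $2211$ and $21111$ become $2e_l+2e_m$, $2e_m+e_j+e_l$ and $\one-e_z$,
respectively. Record each selected point of the first kind as an edge $lm$ of a
graph $K$ on $[5]$. Record each of the second kind as an edge $jl$ of a graph
$M_m$ on $[5]\setminus\{m\}$. By independence, $M_m$ is a matching that avoids
the $K$-neighbors of $m$. Thus
\[
 n\le\sum_m\bigl(2-\lceil\deg_K(m)/2\rceil\bigr)\le10-k .
\]

Suppose $s=0$. Then \eqref{eq:kn} forces $k+n=10$ and $k\le2$, and all degrees
of $K$ are even. So $k=0$ and $n=10$. This contradicts (d), since $r\ge3$.

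Suppose $s=1$, with selected point $\one-e_z$. Then \eqref{eq:kn} and $k\le4$
give $n\ge5$. For $m\ne z$, every edge of $M_m$ contains $z$, since otherwise
its point is adjacent to $\one-e_z$. So $|M_m|\le1$. If $zm$ were an edge of
$K$, then $M_m$ would be empty and $|M_z|\le1$, giving $n\le4$. Hence $z$ is
isolated in $K$.

If $M_m=\{zl\}$, then $ml$ is a nonedge of $K$ among the other four vertices.
Different $m$ give different nonedges, because $2e_m+e_z+e_l$ and
$2e_l+e_z+e_m$ are adjacent. As $|M_z|\le2$, we get $n\le2+\min(4,6-k)$. Then
$k+n\le8$, so \eqref{eq:kn} forces $k=0$ and $n=8$. This contradicts $n\le6$.
\end{proof}

\begin{theorem}[Five variables]\label{thm:five}
We have $\alpha_5(2)=5$, $\alpha_5(4)=16$, and
$\alpha_5(d)=\bigl\lceil\frac15\binom{d+4}4\bigr\rceil$ for every other
$d\ge1$.
\end{theorem}

\begin{proof}
Combine \eqref{eq:lower} with Propositions~\ref{prop:cover}, \ref{prop:small}
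and~\ref{prop:six}.
\end{proof}

\section{Periodic codes and stability}\label{sec:stab}

From now on $q$ is an odd prime, and implied constants depend only on $q$. Let
$I\subseteq\Delta(d)$ be independent, with indicator function $f$. The shifts
$(S_ig)(x)=g(x+e_i)$ commute. So, on integer-valued functions,
\begin{equation}\label{eq:frob}
 \Bigl(\sum_{i\in L}S_i^{\pm1}\Bigr)^q\equiv\sum_{i\in L}S_i^{\pm q}\pmod q
 \qquad(L\subseteq[q]),
\end{equation}
with the same sign throughout.

A \emph{periodic code} is a set $C\subseteq\Lambda(d)$ that is invariant under
$q\Lambda(0)$ and meets every upward clique exactly once. Such a set is
independent. A \emph{subsimplex of size $n$} is a set
$Q=a+\Delta(n)\subseteq\Delta(d)$. A \emph{hole} of $Q$ is an upward clique
that lies in $Q$ and misses $I$. Let $H(Q)$ be the number of holes.

\begin{lemma}[Balance]\label{lem:balance}
A periodic code $C$ and a subsimplex $Q$ satisfy
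$\bigl||C\cap Q|-|Q|/q\bigr|<1$.
\end{lemma}

\begin{proof}
After a translation, $Q=\Delta(n)$. Let $g$ be the indicator of $C$ minus
$1/q$. By periodicity, $g$ is a linear combination of the characters
$z^x=\prod_i z_i^{x_i}$ with $z_1=1$ and $z_i^q=1$. Since $g$ sums to zero on
every upward clique, only characters with $\sum_i z_i=0$ occur. The $q$th
cyclotomic polynomial is irreducible, so such a $z$ lists every $q$th root of
unity once. Hence $\prod_i(1-z_it)^{-1}=(1-t^q)^{-1}$. Thus $\sum_{x\in Q}z^x$
is $0$ if $q\nmid n$, and is $1=z^{ne_1}$ if $q\mid n$. It follows that
$\sum_{x\in Q}g(x)$ is $0$ or $g(ne_1)$.
\end{proof}

\begin{lemma}[Holes]\label{lem:holes}
Let $Q$ be a subsimplex of size $n\ge1$.
\begin{enumerate}
\item[(i)] $\frac34H(Q)\le|Q|-q|I\cap Q|+O(n^{q-3})$.
\item[(ii)] If $v\in q\Lambda(0)$, then $O(\|v\|_1H(Q))$ points $x$ satisfy
$x,x+v\in Q$ and $f(x)\ne f(x+v)$.
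\end{enumerate}
\end{lemma}

\begin{proof}
Translate so that $Q=\Delta(n)$.

(i) Put $\omega(k)=1-(1-q)^{-k-1}$. Then $\omega(-1)=0$, and for $k\ge0$ we have
$\omega(k)\ge3/4$ and $\omega(k-1)+(q-1)\omega(k)=q$. Give the upward clique at
$a\in\Delta(n-1)$ the weight $\omega(\min_i a_i)$. If the least coordinate of
$x$ equals $k$ and occurs $r$ times, then $x$ is covered with total weight
\[
 F(x)=r\omega(k-1)+(q-r)\omega(k)=q+O\bigl((r-1)2^{-k}\bigr).
\]
For each $k$, only $O(n^{q-3})$ points have $r\ge2$. The total weight of the
holes is therefore
\[
 \sum_{x\in Q}F(x)\Bigl(\frac1q-f(x)\Bigr)=|Q|-q|I\cap Q|+O(n^{q-3}).
\]

(ii) First let $v=q(e_j-e_i)$ with $i\ne j$, and write $x=c+qe_i$. Then
$c+\Delta(q)\subseteq Q$. If this subsimplex has no hole, \eqref{eq:frob} gives
\[
 \sum_h f(c+qe_h)\equiv\Bigl(\sum_hS_h\Bigr)^qf(c)=q^{q-1}\equiv0\pmod q .
\]
The $q$ terms on the left are $0$ or $1$, so they are equal, and
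$f(x)=f(x+v)$. Each hole lies in $O(1)$ subsimplices of size $q$, which proves
this case.

In general, fix a decomposition of $v$ into $\|v\|_1/(2q)$ steps $q(e_j-e_i)$
with $v_i<0<v_j$. Every coordinate is monotone along the resulting path from
$x$ to $x+v$, so the path stays in $Q$. Apply the first case to each step.
\end{proof}

For $x\in\Delta(d)$ and an integer $t\ge0$, define
\[
 Q_t(x)=\{y\in\Delta(d):y_i\ge x_i-t\text{ for all }i\}.
\]
This is a subsimplex whose size lies between $\min(t,d)$ and $qt$. All its
neighbors in $\Delta(d)$ belong to $Q_{t+1}(x)$.

\begin{proposition}[Stability]\label{prop:stab}
There is a positive multiple $T$ of $q$ with the following property. If $d$ is
sufficiently large and $I$ is a maximum independent set, then some periodic
code $C$ satisfies
\[
 |(I\mathbin\triangle C)\cap Q_T(x)|\le T^{q-1}/q!
 \qquad\text{for every }x\in\Delta(d).
\]
\end{proposition}

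\begin{proof}
By \eqref{eq:lower} and Lemma~\ref{lem:holes}(i), $H(\Delta(d))=O(d^{q-3})$.
Sum Lemma~\ref{lem:holes}(ii) over the $O(d^{q-1})$ relevant vectors $v$. This
shows that $f$ takes different values on only $O(d^{2q-3})$ pairs of points of
$\Delta(d)$ that are congruent modulo $q\Lambda(0)$. Each congruence class has
order $d^{q-1}$ points in $\Delta(d)$. So $f$ is constant on each class apart
from $O(d^{q-2})$ points.

Let $C$ be the union of the classes on which the majority value is $1$, and put
$D=(I\mathbin\triangle C)\cap\Delta(d)$. Then $|D|=O(d^{q-2})$. For large $d$,
every congruence class of upward cliques has a member in $\Delta(d)$ that is
not a hole and avoids $D$. Hence $C$ is a periodic code.

Choose $\varepsilon\le1/q!$ small in terms of $q$, and a multiple
$T\ge1/\varepsilon$ of $q$. Fix $x$, write $Q_t=Q_t(x)$, and put
$V(t)=|D\cap Q_t|$. We prove $V(t)\le\varepsilon t^{q-1}$ for all $t\ge T$ by
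downward induction. For large $d$ this holds whenever $t\ge d$. So let
$T\le t<d$, and assume $V(2t)\le\varepsilon(2t)^{q-1}$.

Some $s$ with $t\le s<2t$ has $V(s+1)-V(s)\le V(2t)/t$. Replace $I$ by $C$ on
$Q_s$, and delete the points of $I\setminus C$ in $Q_{s+1}\setminus Q_s$. The
result is independent. By maximality and Lemma~\ref{lem:balance},
\[
 |I\cap Q_s|\ge|Q_s|/q-1-V(2t)/t .
\]
Lemma~\ref{lem:holes}(i) and $t\ge1/\varepsilon$ now give
$H(Q_t)\le H(Q_s)=O(\varepsilon t^{q-2})$.

We may assume $V(t)>0$. Put
\[
 m=\bigl\lceil(2V(t))^{1/(q-1)}\bigr\rceil=O(\varepsilon^{1/(q-1)}t).
\]
For small $\varepsilon$ we have $q^3m\le t$. Write $Q_t=a+\Delta(n)$, where
$n\ge t$. Each $y\in D\cap Q_t$ has a coordinate with $y_i-a_i\ge t/q$. The
$m^{q-1}$ points
\[
 y+q\sum_{j\ne i}u_j(e_j-e_i),\qquad0\le u_j<m,
\]
therefore lie in $Q_t$, and at least half of them are outside $D$. Since $C$ is
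periodic, $f$ differs from $f(y)$ at each of these. Altogether at most
$qm^{q-1}$ translation vectors are used, each of length $O(m)$. By
Lemma~\ref{lem:holes}(ii),
\[
 V(t)=O\bigl(mH(Q_t)\bigr)=O\bigl(\varepsilon^{1+1/(q-1)}t^{q-1}\bigr).
\]
For small $\varepsilon$ this is at most $\varepsilon t^{q-1}$.
\end{proof}

\section{Prime alphabets: all large degrees}\label{sec:prime}

Take $I$, $C$ and $T$ as in Proposition~\ref{prop:stab}. Put
$C_0=C\cap\Delta(d)$ and $R=C_0\setminus I$. Give each pair
$(x,i)\in C_0\times[q]$ the weight $x_i+1$. Call the pair \emph{vacant} if the
downward clique at $x+e_i$ misses $I$, and let $W$ be the total weight of the
vacant pairs.

\begin{lemma}[Comparison identity]\label{lem:identity}
$d\,(|I|-|C_0|)=q|R|-W$.
\end{lemma}

\begin{proof}
The pairs have total weight $(d+q)|C_0|$. Fix $y\in I$ and $i\in[q]$. The
downward clique at $x+e_i$ contains $y$ exactly when $x$ lies in the upward
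clique at $y-e_i$. Exactly one $x\in C$ does so. If $y\in C$, then $x=y$ and
the weight is $y_i+1$. Otherwise $x=y-e_i+e_j$ with $j\ne i$. This gives a pair
of weight $y_i$ if $y_i\ge1$, and no pair if $y_i=0$.

A clique contains at most one point of $I$. So the nonvacant pairs have total
weight $d|I|+q|I\cap C_0|$, and subtraction gives the identity.
\end{proof}

It suffices to show that $W$ pays for all but boundedly many points of $R$. The
next lemma finds a vacant pair near any point of $R$ with two large
coordinates.

\begin{lemma}[Nearby vacancies]\label{lem:vacant}
Let $x\in R$ and $L\subseteq[q]$ with $|L|\ge2$. Put $k=\sum_{i\notin L}x_i$,
and let $\rho\ge T+(q+1)(k+1)$ be an integer. If $x_i\ge\rho$ for all $i\in L$,
then some vacant pair $(x',i)$ has $i\in L$ and $x'\in Q_\rho(x)$.
\end{lemma}

\begin{proof}
Suppose not. Call $\sum_{i\notin L}y_i$ the \emph{level} of $y$, and put
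\[
 \Omega_t=\{y\in\mathbb Z_{\ge0}^q:y_i\ge x_i-t\text{ for all }i\in L\}.
\]
Since $\rho\ge k$, we have $\Omega_\rho\cap\Delta(d)=Q_\rho(x)$. Let $\phi$ be
the indicator of $I$ minus that of $C_0$, and let
$\psi(b)=\sum_{i\in L}\phi(b-e_i)$. Below, $b$ has coordinate sum $d+1$, while
$c$ and $y$ have sum $d$. We use two facts.
\begin{enumerate}
\item[(A)] \emph{If $b\in\Omega_{\rho-1}$ and $\psi(b)<0$, then
$b-e_l\in I\setminus C$ for some $l\notin L$.} Indeed, $b-e_i\in C_0$ for some
$i\in L$, and no $b-e_h$ with $h\in L$ lies in $I$. The pair $(b-e_i,i)$ is not
vacant, so some $b-e_l$ with $l\notin L$ lies in $I$. It is not in $C$, because
$C$ is independent.
\item[(B)] \emph{If $c\in\Omega_{\rho-1}$, then
$\sum_{h=1}^q\psi(c+e_h)\le0$.} This is the sum of $\phi$ over the upward
cliques at $c-e_i$, $i\in L$. Each of them lies in $\Delta(d)$, meets $C_0$
once, and meets $I$ at most once.
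\end{enumerate}

Let $s\ge0$ and $q+1\le t\le\rho$, and assume that $\phi$ vanishes at the points
of $\Omega_t$ of level below $s$. We claim that $\psi(b)=0$ for every
$b\in\Omega_{t-2}$ of level $s$. Fact (A) excludes $\psi(b)<0$. Suppose that
$\psi(b)>0$, so that $b-e_i\in I$ for some $i\in L$. Put $c=b-e_j$, choosing
$j\notin L$ with $b_j\ge1$ if $s\ge1$, and $j\in L\setminus\{i\}$ if $s=0$.
Then $c\in\Omega_{t-1}$ and $c\notin I$.

By (B), $\psi(c+e_h)<0$ for some $h$. By (A), $c+e_h-e_l\in I\setminus C$ for
some $l\notin L$. If $s\ge1$, this point lies in $\Omega_t$ and has level below
$s$, contrary to the assumption. If $s=0$, then $c_l=0$ forces $h=l$, so
$c\in I$. This contradiction proves the claim.

Now let $y\in\Omega_{t-q-1}$ have level $s$, and let $j\in L$. By
\eqref{eq:frob} and the claim,
\begin{equation}\label{eq:cong}
 \sum_{i\in L}\phi(y+qe_j-qe_i)\equiv
 \Bigl(\sum_{i\in L}S_i^{-1}\Bigr)^{q-1}\psi(y+qe_j)=0\pmod q .
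\end{equation}
The points on the left lie in $\Delta(d)$. By periodicity they are all in $C$
or all outside $C$. So the terms all lie in $\{0,-1\}$ or all lie in $\{0,1\}$.

If $|L|<q$, every term of \eqref{eq:cong} must vanish, and the term $i=j$ gives
$\phi(y)=0$. Apply this for $s=0,\dots,k$ in turn, with $t=\rho-s(q+1)$. We
obtain $\phi(x)=0$, although $x\in R$.

If $|L|=q$, take $s=0$ and $t=\rho$. The $q$ terms of \eqref{eq:cong} are then
equal for every $y\in Q_T(x)$. The set $x-T\one+q\Delta(T)\subseteq Q_T(x)$
contains $x$, because $q\mid T$, and is connected by steps $q(e_j-e_i)$. So
$\phi=-1$ at all of its $N(T)>T^{q-1}/q!$ points. This contradicts
Proposition~\ref{prop:stab}.
\end{proof}

\begin{theorem}[Prime alphabets]\label{thm:prime}
For every prime $q$, equation \eqref{eq:main} holds for all sufficiently large
$d$.
\end{theorem}

\begin{proof}
For $q=2$ the graph is a path. For odd $q$, put $t_0=T$ and define
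\[
 \rho_j=T+q(q+1)t_j,\qquad t_{j+1}=\rho_j+q(q+1)N(q\rho_j)
 \qquad(0\le j\le q).
\]
These numbers depend only on $q$. For each $x\in R$, choose one of the $q+1$
intervals $[t_j,t_{j+1})$ that contains no coordinate of $x$, and put
$L=\{i:x_i\ge t_{j+1}\}$. At most $qt_q^{q-1}$ points have $|L|\le1$, since
such a point has $q-1$ coordinates below $t_q$. Let $R_j$ consist of the
remaining points with chosen index $j$.

For $x\in R_j$ we have $\sum_{i\notin L}x_i<qt_j$. So Lemma~\ref{lem:vacant}
assigns to $x$ a vacant pair $(x',i)$ with $i\in L$ and $x'\in Q_{\rho_j}(x)$.
Its weight exceeds $t_{j+1}-\rho_j=q(q+1)N(q\rho_j)$. Since
$x'-x+\rho_j\one\in\Delta(q\rho_j)$, each pair is assigned to at most
$N(q\rho_j)$ points of $R_j$. Hence $W\ge q(q+1)|R_j|$.

Averaging over $j$ gives $W\ge q\sum_j|R_j|$. Lemma~\ref{lem:identity} then
yields
\[
 d\,(|I|-|C_0|)\le q^2t_q^{q-1}.
\]
Once $d>q^2t_q^{q-1}$, integrality gives $|I|\le|C_0|$. By
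Lemma~\ref{lem:balance}, $|C_0|\le\lceil N(d)/q\rceil$, which matches
\eqref{eq:lower}.
\end{proof}

\section{Concluding remarks and the multiset interpretation}\label{sec:end}

Independent subsets of $\Delta(d)$ are the multiset codes that correct one
deletion. Theorem~\ref{thm:five} thus gives their optimal size over five
symbols in every length. Theorem~\ref{thm:prime} does so over any prime
alphabet in all large lengths. It needs no choice of tiles for the particular
prime, and no classification of periodic codes.

\paragraph{Open problems.}
A computer-free proof for $q=7$ in the range $5\le d<d_0(7)$ is still missing
here. This includes the values $\alpha_7(5)=66$ and $\alpha_7(6)=133$
of~\cite{Z}. It would also be useful to replace the iterated thresholds of
Section~\ref{sec:prime} by a realistic bound on $d_0(q)$.

\end{document}
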